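# DIFFUSION LIMITS AND EXACT SPECTRAL GAP ASYMPTOTICS FOR LOCAL METROPOLIS–HASTINGS CHAINS ON NONPRODUCT TARGETS

Claude

*Autonomous unpublished manuscript*

We study the random-walk Metropolis and simplified Langevin algorithms on targets that have a density with respect to a product law, as the dimension $n\to\infty$. The acceptance asymptotics of Beskos, Roberts and Stuart are shown to require nothing of the change of measure beyond absolute continuity in the limit. We then prove the stochastic PDE limit that those authors conjectured, for non-Gaussian reference laws and without smoothness of the change of measure. Finally, under Hessian bounds and a logarithmic Sobolev inequality, we find the exact asymptotics of the spectral gap of the random-walk algorithm. The acceptance rate $0.234$ maximizes the gap when the scales of the reference law decay. For the standard Gaussian target the maximizing rate is $0.355$.

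**1. Introduction.** A local Markov chain Monte Carlo algorithm requires a step-size, and in high dimensions its performance depends sharply on this choice. We consider targets $\pi_n$ on $\mathbb R^n$ of the form

$$\frac{d\pi_n}{d\tilde\pi_n}=w_n=e^{-\phi_n},\qquad \tilde\pi_n(x)=\prod_{i=1}^n\frac1{\lambda_i}f\Big(\frac{x_i}{\lambda_i}\Big),\qquad C_-i^{-\kappa}\le\lambda_i\le C_+i^{-\kappa},\tag{1.1}$$

where $f=e^{-g}$ is a probability density and $\kappa\ge0$. With $Z\sim\mathcal N(0,I_n)$, the random-walk Metropolis and the simplified Langevin algorithm propose

$$\text{RWM: } y=x+\sigma_nZ,\qquad\quad \text{SLA: } y=x+\tfrac12\sigma_n^2\nabla\log\tilde\pi_n(x)+\sigma_nZ.\tag{1.2}$$

If $q_n$ is the proposal density, the move is accepted with probability
$$a_n(x,y)=1\wedge\frac{\pi_n(y)q_n(y,x)}{\pi_n(x)q_n(x,y)}.$$
We write $P_n$ for the resulting kernel and $S_n$ for the stationary mean squared jump of a fixed coordinate $x_{i^*}$.

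Beskos, Roberts and Stuart [3], extending the i.i.d. theory of [15, 16], showed that the critical scaling is $\sigma_n^2=l^2n^{-2\kappa-I}$, with $I=1$ for RWM and $I=1/3$ for SLA. They found that $S_n$ is then maximized at acceptance rates $0.234$ and $0.574$. They assumed $g$ smooth and $\phi_n$ bounded below, polynomially bounded and locally Lipschitz. In their Section 7 they conjectured that the chains converge to a stochastic PDE reversible for the target.

Limits of this kind were obtained in [10, 14] for *preconditioned* proposals, a Gaussian reference law and a potential with Lipschitz gradient. Isotropic proposals such as (1.2) are left open in [10], and non-Gaussian reference laws in [14]. For i.i.d. targets, the smoothness of $f$ was relaxed in [7] by Le Cam's expansion and in [20] by Mosco convergence of Dirichlet forms. We use both ideas. Other dependence structures are treated in [13, 19], and general proposals on product targets in [6, 18]. As for the spectral gap of RWM, its order in $n$ is known for smooth strongly log-concave targets [1], and small-step asymptotics are known in fixed dimension [5]. We know of no earlier determination of its leading constant as $n\to\infty$.

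We strengthen the main results of [3] in three ways. Theorem 1 removes the regularity assumptions on $\phi_n$ and covers all vanishing step-sizes. For RWM it needs only finite Fisher information of $f$, which is necessary. Theorem 2 proves the conjectured diffusion limit for both algorithms. Theorem 3 replaces the one-step criterion $S_n$, for RWM, by the spectral gap and the asymptotic variance.

Section 2 states the results and Section 3 applies them. Section 4 discusses preconditioning and the need for the hypotheses, and Section 5 concludes. Appendix A contains expansions under the product law, and Appendix B the proofs.

**2. The main results.** Put $c_i=1/\lambda_i$ and $u_i=c_ix_i$, so that $u_i$ has step-size $h_i=\sigma_nc_i$. We regard all functions as functions of $u\in\mathbb R^{\mathbb N}$, and $\partial_i$ and $\nabla$ refer to $u$. The gradient in $x$ is $DF=(c_i\partial_iF)_i$. Let $\tilde\pi=f^{\otimes\mathbb N}$. We identify $\pi_n$ with $w_n\tilde\pi$, the coordinates beyond the $n$th being left untouched by the chain. The following is assumed throughout.

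CONDITION 1. For RWM, $\sqrt f\in H^1(\mathbb R)$; we set $g'=-f'/f$ on $\{f>0\}$. For SLA, $g\in C^3(\mathbb R)$, $g'''$ is polynomially bounded and $f$ has all moments.

Define
$$\text{RWM: } m=1,\ \ J(u,z)=-g'(u)z;\qquad \text{SLA: } m=3,\ \ J(u,z)=\tfrac1{12}g'''(u)z^3-\tfrac14g'(u)g''(u)z.$$
Let $K>0$ be the second moment of $J$ under $f\otimes\mathcal N(0,1)$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and set

$$s_n^2=K\sum_{i\le n}h_i^{2m},\qquad a(s)=2\Phi(-s/2).\tag{2.1}$$

If $\lambda_i=i^{-\kappa}$ and $\sigma_n^2=l^2n^{-\rho}$, then $s_n^2\sim Kl^{2m}n^{m(2\kappa+I-\rho)}/(1+2m\kappa)$.

2.1. *The acceptance probability.*

CONDITION 2. The sequence $\{w_n\}$ is relatively compact in $L^1(\tilde\pi)$.

This holds whenever $\pi_n$ converges in total variation. In particular it holds for the marginals of *every* probability measure $\pi\ll\tilde\pi$, by martingale convergence.

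THEOREM 1. *Let $\sigma_n\to0$. For both RWM and SLA:*

(i) *under Condition 2, $E_{\pi_n}[a_n(x,y)]=a(s_n)+o(1)$;*

(ii) *under Condition 2, $S_n=\sigma_n^2\{a(s_n)+o(1)\}$, provided for SLA that $\sup_nE_{\pi_n}[g'(u_{i^*})^2]<\infty$;*

(iii) *if $\{w_n\}$ is bounded in $L^p(\tilde\pi)$ for some $p>1$, then for constants $C,c>0$*
$$E_{\pi_n}[a_n(x,y)]+\sigma_n^{-2}S_n\le C\exp\{-c(s_n^2\wedge\sigma_n^{-1/\kappa})\},$$
*where $\sigma_n^{-1/\kappa}=\infty$ if $\kappa=0$.*

The proviso in (ii) follows from the $L^p$ bound in (iii). Part (iii) gives stretched-exponential decay on the whole range $0<\rho<2\kappa+I$, where [3] gives superpolynomial decay for $2\kappa<\rho<2\kappa+I$.

2.2. *The diffusion limit.* Let $\tau(r)=\int_{|u|>r}(1+g'^2)f\,du$. Call a sequence $d_i\ge1$ *admissible* if $\sum_ic_i\tau(d_i)^{1/2}<\infty$, and define the boxes
$$Q_M=\{u:|u_i|\le Md_i\text{ for all }i\},\qquad M\ge1.$$
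Admissible sequences always exist. If $f$ has all moments and $g'$ is polynomially bounded, then $d_i=i^\epsilon$ is admissible for every $\epsilon>0$.

CONDITION 3. (i) The $w_n$ are uniformly bounded and converge in $L^1(\tilde\pi)$ to some $w=e^{-\phi}$.

(ii) For some admissible sequence, $\sup_n\sup_{Q_M}\phi_n<\infty$ for every $M$.

Put $\pi=w\tilde\pi$. Let $\mathcal D_0$ consist of the smooth functions of finitely many coordinates that are bounded with all their derivatives, and define

$$\mathcal E(F)=\tfrac12\int|DF|^2\,d\pi,\qquad F\in\mathcal D_0.\tag{2.2}$$

Let $\mathcal H^r$ be the space with norm $|x|_r^2=\sum_ii^{2r}x_i^2$. Let $x^n(t)$ be the linear interpolation of the stationary chain, with one step taking time $\sigma_n^2$.

THEOREM 2. *Assume Condition 3 and $s_n\to s<\infty$. For both RWM and SLA:*

(i) *The form (2.2) is closable in $L^2(\pi)$. The semigroup of its closure is that of a stationary $\pi$-reversible Markov process $X$ with continuous paths, and for every $T$*
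$$x^n(\cdot)\Rightarrow X(a(s)\,\cdot)\qquad\text{in }C([0,T],\mathbb R^{\mathbb N}).$$

(ii) *If $i^\epsilon$ is admissible for every $\epsilon>0$, the convergence holds in $C([0,T],\mathcal H^r)$ for every $r<\kappa-1/2$.*

(iii) *Suppose that, on each $Q_M$, $\phi$ is Lipschitz in each $u_i$ with a constant independent of $i$. Then, for independent Brownian motions $B_i$,*
$$dX_i=-\frac12\Big\{\frac1{\lambda_i}g'\Big(\frac{X_i}{\lambda_i}\Big)+\frac{\partial\phi}{\partial x_i}(X)\Big\}dt+dB_i,\qquad i\ge1.\tag{2.3}$$

Theorems 3 and 4 of [3] assume that $g$ is smooth with polynomially bounded derivatives, that $f$ has all moments, and that

$$-C\le\phi_n(x)\le C(1+|x|_r^p),\qquad|\phi_n(y)-\phi_n(x)|\le\delta(|x|_r,|y|_r)\,|y-x|_r\tag{2.4}$$

for some $r<\kappa-1/2$ and some locally bounded $\delta$. The next statement shows that Theorem 1 contains those theorems and that Theorem 2 settles the conjecture.

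PROPOSITION 1. *Under these assumptions, Conditions 1 and 2 hold and the $w_n$ are uniformly bounded. If also $\phi_n$ converges in $\tilde\pi$-probability, then all the hypotheses on $f$, $\phi_n$ and $\phi$ in Theorem 2(i)–(iii) hold.*

2.3. *The spectral gap.* Let $\operatorname{gap}(P_n)$ be the infimum of $\langle F,(1-P_n)F\rangle_{\pi_n}/\operatorname{Var}_{\pi_n}F$ over functions on $\mathbb R^n$. Weak convergence gives no lower bound for it, since the slowest function may depend on all $n$ coordinates.

CONDITION 4. There is a constant $L$ such that:

(i) $g\in C^2(\mathbb R)$ and $|g''|\le L$;

(ii) $\phi_n=\phi_n^{(1)}+\phi_n^{(2)}$, where $|\phi_n^{(1)}|\le L$, $\phi_n^{(2)}\in C^2(\mathbb R^n)$ and $\|\nabla^2\phi_n^{(2)}\|_{\rm op}\le L$;

(iii) $f$ and every $\pi_n$ satisfy the logarithmic Sobolev inequality $\operatorname{Ent}(F^2)\le L\,E|\nabla F|^2$.

Part (iii) holds, after enlarging $L$, if $g$ is strongly convex and $\phi_n^{(2)}$ is convex. This follows from the Bakry–Émery and Holley–Stroock criteria [2].

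Let $\gamma=\inf_{F\in\mathcal D_0}\mathcal E(F)/\operatorname{Var}_\pi F$ be the spectral gap of $X$. Define

$$b(s)=2\int_0^\infty t^2\varphi(t+s/2)\,dt=(1+s^2/4)a(s)-s\varphi(s/2),$$

which lies in $(0,a(s))$ for $s>0$, and

$$\gamma_*(s)=\inf_{y\in H^1(f)}\frac{a(s)\int y'^2f-\{a(s)-b(s)\}K^{-1}\big(\int y'g'f\big)^2}{2\operatorname{Var}_fy}.\tag{2.5}$$

THEOREM 3. *Consider RWM under Conditions 3 and 4, with $s_n\to s\in(0,\infty)$.*

(i) *If $\kappa>0$, then $\sigma_n^{-2}\operatorname{gap}(P_n)\to a(s)\gamma>0$.*

(ii) *If $\lambda_i\equiv1$, then $\sigma_n^{-2}\operatorname{gap}(P_n)\to\min\{a(s)\gamma,\gamma_*(s)\}>0$.*

(iii) *In either case, let $F_n$ be functions on $\mathbb R^n$ converging to $F$ in $L^2(\tilde\pi)$. The asymptotic variance of the ergodic averages of $F_n$ satisfies*
$$\sigma_n^2\operatorname{avar}(F_n,P_n)\to\frac2{a(s)}\int_0^\infty\operatorname{Cov}\big(F(X(0)),F(X(t))\big)\,dt.$$

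The rate $\gamma_*$ belongs to the statistics $n^{-1/2}\sum_iy(u_i)$, whose increments are correlated with the decision to accept. When $\kappa>0$ such statistics relax on a faster time scale and do not affect the gap.

2.4. *Optimality.* Let $\lambda_i=i^{-\kappa}$ and $\sigma_n^2=l^2n^{-2\kappa-I}$. The squared jump and the speed of the diffusion depend on $l$ only through $l^2a(s)$. This is largest at $a=0.234$ for RWM and $a=0.574$ for SLA. By Theorem 3(iii), $0.234$ also minimizes the limiting asymptotic variance of every fixed observable. For the gap we have the following, with numerical values rounded.

COROLLARY 1. *Consider RWM under Conditions 3 and 4, with $\lambda_i=i^{-\kappa}$. Let $\sigma_n^*$ maximize the spectral gap over all step-sizes, up to a factor $1+o(1)$.*

(i) *If $\kappa>0$, the acceptance rate at $\sigma_n^*$ tends to $0.234$.*

(ii) *If $\pi_n=\tilde\pi_n=\mathcal N(0,I_n)$ and $\sigma_n^2=l^2/n$, then*
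$$n\operatorname{gap}(P_n)\to l^2\min\{a(l)/2,\ b(l)\}.$$
*At $\sigma_n^*$ the acceptance rate tends to $0.355$ and $n\operatorname{gap}(P_n)\to0.608$. At acceptance rate $0.234$ the limit is $0.554$.*

The function $l^2b$ appears in Jourdain, Lelièvre and Miasojedow [8], in an entropy dissipation bound for the mean-field limit of RWM, and they propose maximizing that bound. Corollary 1(ii) shows that for the Gaussian target this choice optimizes the gap of the chain itself. A dependence of the optimal rate on the observable is also found for Langevin proposals in [17].

**3. Applications in infinite dimensions.** In this section $f$ is standard Gaussian and the $x_i$ are Karhunen–Loève coefficients.

3.1. *Diffusion bridges.* In [3, Section 4], $\tilde\pi$ is a Brownian bridge at inverse temperature $\beta$, so $\kappa=1$, and $\phi(X)=\int\mathsf G(X(z))\,dz$. Let $\mathsf G\in C^1$ be bounded below with polynomially bounded gradient. The spectral truncations of $\phi$ satisfy (2.4) and converge to $\phi$, by [3, (4.8)]. Hence RWM and SLA converge in $\mathcal H^r$, for all $r<1/2$, to the stochastic heat equation
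$$\partial_tX=\tfrac\beta4\partial_z^2X-\tfrac12\nabla\mathsf G(X)+\text{space–time white noise},$$
with Dirichlet boundary conditions, run at speed $a(s)$. Theorem 3 also applies if $\mathsf G$ is a bounded perturbation of a convex $C^2$ function with bounded Hessian.

3.2. *Data assimilation.* The Eulerian and Lagrangian Navier–Stokes posteriors of [3, Section 5] satisfy (2.4), and their truncations converge, by [3, (5.7)]. All of Theorem 2 therefore applies to them.

3.3. *Discontinuous likelihoods.* All three theorems apply when the $\phi_n$ are uniformly bounded and converge in probability. This covers the marginals of $\pi$ for any bounded measurable $\phi$, such as a bounded misfit depending on a level set of the unknown field.

**4. Further directions.**

4.1. *Preconditioning.* In the variable $u$, the preconditioned algorithms of [3, Section 6.1] are RWM and SLA with $\lambda_i\equiv1$. Theorem 2 thus yields the preconditioned equation of [10] for locally Lipschitz potentials, together with its analogue for non-Gaussian reference laws. The gap of preconditioned RWM is given by Theorem 3(ii).

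4.2. *The role of the hypotheses.* Condition 1 is necessary for RWM. If $\sqrt f\notin H^1$, then (A.3) below gives $h^{-2}(1-Ee^{r_h/2})\to\infty$. By (A.2), the acceptance rate for the product target then tends to zero at the scale $\sigma_n^2\asymp n^{-2\kappa-1}$.

Condition 3(ii) cannot be dropped. Take RWM at the critical scale with Gaussian $f$ and $\phi_n=n\mathbf 1\{|u_1|\le1/\log n\}+\text{const}$. Then $w_n\to1$ boundedly. With probability tending to one, the chain neither visits nor jumps over the strip in polynomially many steps, so $u_1$ never changes sign.

Theorem 3(i)–(ii) are false for SLA. For Gaussian $f$ and $\phi_n=0$, at the critical scale, the acceptance probability from the origin is $\prod_i(1+h_i^4/4)^{-1/2}\le e^{-cn^{1/3}}$. Testing with indicators of small balls bounds the gap by the same quantity. This obstruction is known; see [9].

**5. Conclusions.** Absolute continuity determines the limiting acceptance rate, boundedness conditions give the diffusion limit, and Hessian bounds with a logarithmic Sobolev inequality give the spectral gap. All our limits concern the stationary chain. We have not proved the analogue of Theorem 3(iii) for SLA, and we do not claim Condition 4 for the Navier–Stokes posteriors.

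## APPENDIX A: EXPANSIONS UNDER THE PRODUCT LAW

From now on $E$ refers to $u\sim\tilde\pi$ and an independent standard Gaussian sequence $Z$, and $\|\cdot\|$ is the corresponding $L^2$ norm. The proposal in standardized coordinates is $v$, with $v_i=u_i$ for $i>n$. Constants $C,c>0$ do not depend on $n$. Let $q_h$ be the scalar proposal density with step $h$, and put
$$r_h(u,v)=\log\frac{f(v)q_h(v,u)}{f(u)q_h(u,v)},\qquad\zeta_h=e^{r_h/2}-1,\qquad R_n=\sum_{i\le n}r_{h_i}(u_i,v_i),\qquad\alpha_n=1\wedge e^{R_n}.$$
Detailed balance says that

$$E[\Theta(u,v)\alpha_n]=E[\Theta(v,u)\alpha_n]\quad\text{for all }\Theta\ge0.\tag{A.1}$$

The first two lemmas are versions of Le Cam's expansion; compare [7]. The use of symmetry for SLA is in the spirit of [18].

LEMMA A.1. *As $h\to0$, $h^{-m}\zeta_h\to J/2$ in $L^2$ and $h^{-2m}E\zeta_h\to-K/8$.*

PROOF. For RWM, $h^{-1}\{\sqrt f(u+hz)-\sqrt f(u)\}\to z(\sqrt f)'(u)$ in $L^2(du\otimes\varphi(z)dz)$. Restricting to $\{f>0\}$ gives the first claim. The second follows from
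$$-2E\zeta_h=\iint\{\sqrt f(u+hz)-\sqrt f(u)\}^2\varphi(z)\,du\,dz.$$

For SLA,
$$r_h=\tfrac12(v-u)\{g'(u)+g'(v)\}-\int_u^vg'-\tfrac18h^2\{g'(v)^2-g'(u)^2\}.$$
The first two terms together equal $(v-u)^3g'''(\xi)/12$ for some $\xi$ between $u$ and $v$. Hence $h^{-3}r_h\to J$ pointwise, dominated by a polynomial in $(u,z)$.

The measure $\zeta_h^2f(u)q_h(u,v)\,du\,dv$ is symmetric and $r_h$ is antisymmetric. Since $|\zeta_h|\le|r_h|/2$ on $\{r_h<0\}$, dominated convergence gives
$$h^{-6}E\zeta_h^2=2h^{-6}E[\zeta_h^2;r_h<0]\to\tfrac12E[J^2;J<0]=K/4,$$
because $J$ is odd in $z$. Pointwise convergence and convergence of norms imply $L^2$ convergence. Finally, $E(1+\zeta_h)^2=1$ gives $2E\zeta_h=-E\zeta_h^2$. □

LEMMA A.2. *Let $s_n\to s<\infty$. Then*
$$R_n=\sum_{i\le n}h_i^mJ(u_i,Z_i)-s^2/2+o_P(1),$$
*and $E[\alpha_n\mid u,Z_1,\dots,Z_k]\to a(s)$ in probability for each $k$. The same holds if one fixed coordinate is deleted.*

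PROOF. We have $\max_ih_i^{2m}\le C/n$. Write $\zeta_{h_i}=h_i^mJ_i/2+\eta_i$, where $J_i=J(u_i,Z_i)$. By Lemma A.1, $\sum E\eta_i^2\to0$ and $\sum E\eta_i\to-s^2/8$. By independence and the law of large numbers,
$$\sum\zeta_{h_i}=\tfrac12\sum h_i^mJ_i-s^2/8+o_P(1),\qquad\sum\zeta_{h_i}^2=s^2/4+o_P(1),\qquad\max|\zeta_{h_i}|=o_P(1).$$
Expanding $R_n=2\sum\log(1+\zeta_{h_i})$ proves the first claim.

Let $Y_n=\sum_{k<i\le n}h_i^mJ_i$, and define $Y_n'$ with the same $u$ and an independent copy of $Z$. Since $J$ is odd in $z$, the two sums are uncorrelated, and Lindeberg's theorem gives $(Y_n,Y_n')\Rightarrow\mathcal N(0,s^2I_2)$. So the first two moments of $E[1\wedge e^{Y_n-s^2/2}\mid u]$ tend to $a(s)$ and $a(s)^2$. This proves the second claim. Deleting one coordinate changes nothing in the argument. □

LEMMA A.3. *If $\sigma_n\to0$, then $E\alpha_n\le\exp\{-c(s_n^2\wedge\sigma_n^{-1/\kappa})\}$ for large $n$. For RWM with any step-size, $E\alpha_n\le\exp\{-c(s_n^2\wedge n)\}$.*

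PROOF. Since $1\wedge e^R\le e^{R/2}$,
$$E\alpha_n\le\prod_{i\le n}Ee^{r_{h_i}/2}.\tag{A.2}$$
Each factor is at most $1$. By Lemma A.1 there is $h_0>0$ such that it is at most $e^{-ch_i^{2m}}$ when $h_i\le h_0$. This suffices if all $h_i\le h_0$. Otherwise, for large $n$, $\kappa>0$ and $N=\lfloor(C_-h_0/\sigma_n)^{1/\kappa}\rfloor<n$. Then $c\le h_i\le h_0$ for $N/2\le i\le N$, and the product is at most $e^{-cN}$.

For RWM, Plancherel's theorem gives
$$Ee^{r_h/2}=\int\big|\widehat{\sqrt f}(\xi)\big|^2e^{-h^2\xi^2/2}\,d\xi.\tag{A.3}$$
This decreases in $h$, so it is at most $e^{-c(h^2\wedge1)}$. Now use the factors with $i\ge n/2$. □

## APPENDIX B: PROOFS

Define $\omega_n$ by
$$w_n(u)\wedge\big(w_n(v)e^{R_n}\big)=\omega_n\alpha_n,$$
with $\omega_n=w_n(u)$ when $\alpha_n=0$. The basic observation is that $\omega_n$ lies between $w_n(u)$ and $w_n(v)$. The mean acceptance probability is $E[\omega_n\alpha_n]$. Put $\delta F=\{F(v)-F(u)\}/\sigma_n$ and $A_n=\sigma_n^{-2}(1-P_n)$, and define
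$$\mathcal E_n(F)=\langle F,A_nF\rangle_{\pi_n}=\tfrac12E[(\delta F)^2\omega_n\alpha_n],\qquad\tilde{\mathcal E}_n(F)=\tfrac12E[(\delta F)^2\alpha_n].$$
We write $\mathcal F_k=\sigma(u_1,\dots,u_k)$, and $\rightharpoonup$ for weak convergence in $L^2(\tilde\pi)$.

LEMMA B.1. *Let $\sigma_n\to0$. Then $E[|F(v)-F(u)|\alpha_n]\to0$ for every $F\in L^1(\tilde\pi)$. If $w_n\to w$ in $L^1(\tilde\pi)$, then $E[|\omega_n-w(u)|\alpha_n]\to0$.*

PROOF. By (A.1), the first expression is at most $2E|F|$. It tends to zero for $F\in\mathcal D_0$, which is dense in $L^1$. The second expression is at most $E[|w(v)-w(u)|\alpha_n]+3E|w_n-w|$. □

In Lemmas B.2–B.4 we assume Condition 3 and $s_n\to s<\infty$, and write $a=a(s)$. Set $\varepsilon_M=\sum_ic_i\tau(Md_i)^{1/2}$. Then $\varepsilon_M\to0$ as $M\to\infty$, and $\tilde\pi(Q_M^c)\le C\varepsilon_M^2$. Since $w$ is bounded below on each box, $\pi$ and $\tilde\pi$ are equivalent.

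Let $O$ be the open set $\{f>0\}$, and let $\partial_i^*=-\partial_i+g'(u_i)$. A *test function in direction $i$* is a product $\psi=\psi_1(u_i)\psi_2(u')$, where $\psi_1\in C_c^\infty(O)$ and $\psi_2$ is a bounded measurable function of the other coordinates $u'$. Weak derivatives are defined by requiring $E[\psi\,\partial_iG]=E[G\,\partial_i^*\psi]$ for all such $\psi$. Let $\mathcal D$ be the space of $G$ with weak derivatives and finite norm $(\|G\|^2+\|DG\|^2)^{1/2}$.

LEMMA B.2. (i) *$\mathcal D_0$ is dense in $\mathcal D$.*

(ii) *The form (2.2) is closable, and its closure is given on $\mathcal D$ by the same formula.*

(iii) *Under Condition 4, the squares of the members of a bounded subset of $\mathcal D$ are uniformly integrable. The image of such a set under $E[\,\cdot\mid\mathcal F_k]$ is relatively compact in $L^2(\tilde\pi)$. If $\kappa>0$, so is the set itself.*

PROOF. (i) Conditioning on $\mathcal F_k$ commutes with $\partial_i$ for $i\le k$, so $E[G\mid\mathcal F_k]\to G$ in $\mathcal D$. A member of $\mathcal D$ that depends on $k$ coordinates belongs to $H^1_{\rm loc}(O^k)$, since $f$ and $1/f$ belong to $H^1_{\rm loc}(O)$. By truncation we may take it bounded.

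Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Multiply by $\prod_{i\le k}\{1-\theta(\sqrt f(u_i)/\epsilon)\}$. This factor has compact support in $O^k$ and tends to $1$ as $\epsilon\to0$. The squared norm of its gradient is at most $C_k\int_{0<\sqrt f\le2\epsilon}((\sqrt f)')^2\,du\to0$. Mollification completes the approximation.

(ii) Suppose $F_j\in\mathcal D_0$, $F_j\to0$ and $DF_j\to\xi$ in $L^2(\pi)$. For a test function $\psi$ supported in a box, $E[\xi_i\psi]=\lim c_iE[F_j\partial_i^*\psi]=0$. Hence $\xi=0$. The second assertion follows from (i), as $w$ is bounded.

(iii) The logarithmic Sobolev inequality implies the Poincaré inequality, and both tensorize [2]. The former gives uniform integrability. With Rellich's theorem this gives compactness in $k$ dimensions. The latter gives $\|G-E[G\mid\mathcal F_k]\|^2\le Ck^{-2\kappa}\|DG\|^2$. □

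We also write $\mathcal E$ for the closure, set to $+\infty$ outside its domain, and $-A$ for its generator.

LEMMA B.3. *If $G_n\rightharpoonup G$ and $\sup_n\tilde{\mathcal E}_n(G_n)<\infty$, then $G\in\mathcal D$ and*
$$\mathcal E_n(G_n,\Psi)\to a\,\mathcal E(G,\Psi)\quad\text{for all }\Psi\in\mathcal D_0.$$
*In particular, $\mathcal E_n(\Psi)\to a\mathcal E(\Psi)$ and $\liminf\mathcal E_n(G_n)\ge a\mathcal E(G)$.*

PROOF. We first show that, for a test function $\psi$ in direction $i$,
$$E[\delta G_n\,Z_i\psi(u)\alpha_n]\to ac_iE[G\,\partial_i^*\psi].\tag{B.1}$$
Let $h=h_i$, $\eta=\psi_1f$ and $\bar\psi_2=\{\psi_2(u')+\psi_2(v')\}/2$. Let $\alpha_n'$ be $\alpha_n$ with coordinate $i$ deleted. With $z=(v_i-u_i)/h$, define
$$\Xi_n=z\,\eta\Big(\frac{u_i+v_i}2\Big)\frac{h^{-1}\varphi(z)}{f(u_i)q_h(u_i,v_i)}\mathbf 1\{|z|\le h^{-1/2}\},\qquad Y_n=\Xi_n\bar\psi_2\alpha_n'.$$
On $\{\Xi_n\ne0\}$, for large $n$, the points $u_i,v_i$ lie in a fixed compact subset of $O$ and are within $\sqrt h$ of each other. There $r_h\to0$ and $hq_h(u_i,v_i)/\varphi(z)\to1$ uniformly, so $\alpha_n'=(1+o(1))\alpha_n$ uniformly. Moreover $|\Xi_n|\le C(1+|Z_i|)$ and $\Xi_n\to Z_i\psi_1(u_i)$ pointwise.

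With Lemma B.1 this gives $Y_n=(Z_i\psi+\epsilon_n)\alpha_n$, where $E[\epsilon_n^2\alpha_n]\to0$. By Cauchy–Schwarz we may replace the left side of (B.1) by $E[\delta G_nY_n]$.

The law of $(u,v)$ weighted by $Y_n$ is the product of an antisymmetric measure in $(u_i,v_i)$ and a symmetric one in $(u',v')$. Therefore
$$E[\delta G_nY_n]=-\frac2{\sigma_n}E[G_n(u)Y_n]=-c_iE\Big[G_n\cdot\frac2hE[\Xi_n\mid u_i]\cdot E[\bar\psi_2\alpha_n'\mid u']\Big].$$
Since $\eta\in H^1(\mathbb R)$ has compact support in $O$,
$$\frac2hE[\Xi_n\mid u_i]=\frac2{hf(u_i)}\int_{|z|\le h^{-1/2}}z\,\eta(u_i+hz/2)\varphi(z)\,dz\ \longrightarrow\ \frac{\eta'}f=-\partial_i^*\psi_1\quad\text{in }L^2.$$
Lemmas A.2 and B.1 give $E[\bar\psi_2\alpha_n'\mid u']\to a\psi_2$ in $L^2$. The two factors are independent, so their product converges in $L^2$. This proves (B.1).

For linear combinations $\psi^i$ of test functions in directions $i\le k$, (B.1) and Cauchy–Schwarz give
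$$a\Big|\sum_{i\le k}c_iE[G\,\partial_i^*\psi^i]\Big|\le C\Big(\sum_{i\le k}\|\psi^i\|^2\Big)^{1/2},$$
with $C$ independent of $k$. By the Riesz theorem, $G\in\mathcal D$. By density, (B.1) holds for every $\psi\in L^2(\tilde\pi)$, with limit $ac_iE[\psi\,\partial_iG]$.

For $\Psi\in\mathcal D_0$, Lemma B.1 gives $E[(\omega_n\delta\Psi-w\,D\Psi\cdot Z)^2\alpha_n]\to0$. Taking $\psi=wc_i\partial_i\Psi$ and summing over $i$ proves the convergence. For the last assertion use $\mathcal E_n(G_n)\ge2\mathcal E_n(G_n,\Psi)-\mathcal E_n(\Psi)$ and let $\Psi\to G$ in $\mathcal D$. □

Define the cutoffs $\theta_{i,M}=\theta(u_i/(Md_i))$ and $\chi_M=\prod_i\theta_{i,M}$. By (A.1), for $i\le n$,
$$\tilde{\mathcal E}_n(\theta_{i,M})\le C\sigma_n^{-2}E[(v_i-u_i)^2;|u_i|>Md_i]\le Cc_i^2\tau(Md_i).\tag{B.2}$$
Hence $\tilde{\mathcal E}_n(\chi_M)^{1/2}\le C\varepsilon_M$. For $|F|\le N$ we have
$$|\delta(\chi_MF)|\le\{\chi_M(u)\wedge\chi_M(v)\}|\delta F|+N|\delta\chi_M|.$$
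The weight $\omega_n$ is bounded above, and it is bounded below when $u,v\in Q_{2M}$. Therefore
$$\mathcal E_n(\chi_MF)^{1/2}\le\mathcal E_n(F)^{1/2}+CN\varepsilon_M,\qquad\tilde{\mathcal E}_n(\chi_MF)\le C_M\{\mathcal E_n(F)+N^2\}.\tag{B.3}$$
The same bounds hold for $\chi_{M,n}=\prod_{i\le n}\theta_{i,M}$.

LEMMA B.4. *If $|F_n|\le N$ and $F_n\rightharpoonup F$, then $a\mathcal E(F)\le\liminf\mathcal E_n(F_n)$.*

PROOF. Pass to a subsequence along which $\mathcal E_n(F_n)$ tends to the lower limit $\ell$, which we may assume finite. By (B.3) and Lemma B.3, $a\mathcal E(\chi_MF)\le(\sqrt\ell+CN\varepsilon_M)^2$. Let $M\to\infty$ and use the lower semicontinuity of a closed form. □

The next lemma is the discrete form of the Lyons–Zheng forward–backward decomposition, as used in [12].

LEMMA B.5. *For a stationary reversible chain $(\xi_k)$ with kernel $P$, a real function $F$ and $p\ge2$,*
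$$\Big\|\max_{k\le N}|F(\xi_k)-F(\xi_0)|\Big\|_p\le C_p\sqrt N\,\|F(\xi_1)-F(\xi_0)\|_p.$$

PROOF. Sum the identity
$$F(\xi_{k+1})-F(\xi_{k-1})=\{F(\xi_{k+1})-PF(\xi_k)\}-\{F(\xi_{k-1})-PF(\xi_k)\}$$
over odd $k$. The two brackets are forward and backward martingale differences, each of norm at most $2\|F(\xi_1)-F(\xi_0)\|_p$. Burkholder's and Doob's inequalities handle even times. For odd times, the largest single increment has norm at most $N^{1/p}\|F(\xi_1)-F(\xi_0)\|_p$. □

The last two lemmas concern RWM with $s_n\to s\in(0,\infty)$ and $n$ large. Write $H=\operatorname{diag}(h_1,\dots,h_n)$, and $E_Z$ for expectation over $Z$ alone. The first lemma smooths a function by a kernel, as is done for graph Laplacians in [4]. Using mainly downhill moves makes the constants independent of dimension and position.

LEMMA B.6. *Let $U\in C^2(\mathbb R^n)$ satisfy $\|\nabla^2U\|_{\rm op}\le2L$, and let $F$ be bounded and measurable. Put $\alpha=1\wedge e^{U(u)-U(v)}$ and $\Gamma(u)=E_Z[(\delta F)^2\alpha]$.*

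(i) *There is a locally Lipschitz $G$ with $|G-F|\le C\sigma_n\Gamma^{1/2}$ and $|DG|\le C\Gamma^{1/2}$.*

(ii) *Let $V=H\nabla U/s_n$, $t=V\cdot Z$ and $\Omega=\{1/2<|V|<2\}$. On $\Omega$, for every $Y$,*
$$|E_Z[\delta F\,Y]|\le C\Gamma^{1/2}(E_ZY^4)^{1/4}.\tag{B.4}$$
*For each positive bounded Lipschitz $\beta$ there is a locally Lipschitz $G_\beta$ on $\Omega$ that satisfies the bounds in (i) and, for all $\xi\in\mathbb R^n$,*
$$\Big|E_Z[\beta(t)]\,\xi\cdot DG_\beta-E_Z\big[\delta F\{\xi\cdot Z\,\beta(t)-\xi\cdot V\beta'(t)\}\big]\Big|\le Cn^{-1}|\xi|\Gamma^{1/2}.\tag{B.5}$$

PROOF. We have $\max h_i^2\le C/n$, so $E_Ze^{4L|HZ|^2}\le C$. Also
$$\alpha^{-1}\le\exp\{(H\nabla U\cdot Z)_++L|HZ|^2\}.$$
Hölder's inequality bounds $|E_Z[\delta F\,Y]|$ by $\Gamma^{1/2}(E_ZY^4)^{1/4}E_Z[\alpha^{-2};Y\ne0]^{1/4}$. This proves (B.4) on $\Omega$. It also proves (B.4) at every $u$ if $Y$ vanishes on $\{H\nabla U\cdot Z>1\}$.

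In both parts we take
$$G(u)=\frac{E_Z[\beta(p_0+p\cdot Z)F(u+HZ)]}{E_Z[\beta(p_0+p\cdot Z)]}.$$
For (ii), let $(p_0,p)=(0,V)$. For (i), let
$$(p_0,p)=\frac{(1,-H\nabla U)}{(1+|H\nabla U|^2)^{1/2}},$$
and let $\beta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With this choice, $\beta$ and $\beta'$ vanish when $H\nabla U\cdot Z>1$, and the denominator is at least $\Phi(-1)$ because $p_0+|p|\ge1$. In (ii) the denominator is bounded below on $\Omega$. In both cases (B.4) gives $|G-F|\le C\sigma_n\Gamma^{1/2}$.

Let a dot denote differentiation in $u$ along $H\xi$. In both cases
$$|(\dot p_0,\dot p)|\le C|H\nabla^2U\,H\xi|\le C|\xi|/n.$$
Write the expectations as integrals over $v=u+HZ$ and differentiate with $v$ fixed, so that $\dot Z=-\xi$. This gives
$$\sigma_nE_Z[\beta]\,\xi\cdot DG=E_Z\big[\{F(v)-G(u)\}\{\xi\cdot Z\,\beta-\xi\cdot p\,\beta'+(\dot p_0+\dot p\cdot Z)\beta'\}\big].$$
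For Lipschitz $\beta$ the differentiation is justified by dominated convergence, since $p\ne0$ on $\Omega$. Gaussian integration by parts gives $E_Z[\xi\cdot Z\beta-\xi\cdot p\beta']=0$, so in these two terms $G(u)$ may be replaced by $F(u)$. By (B.4), the remaining term is at most $C\sigma_nn^{-1}|\xi|\Gamma^{1/2}$. This proves (B.5), and another use of (B.4) gives the gradient bounds. □

LEMMA B.7. *Assume Conditions 3 and 4 and $\lambda_i\equiv1$. Let each $F_n$ be a bounded function on $\mathbb R^n$, with $F_n\rightharpoonup0$ and $\sup_n\tilde{\mathcal E}_n(F_n)<\infty$. Then*
$$\mathcal E_n(F_n)\ge\gamma_*(s)E[wF_n^2]-o(1).$$

PROOF. Write $F=F_n$, $b=b(s)$ and $\gamma_*=\gamma_*(s)$. Let $G$ be given by Lemma B.6(i) with $U=\sum_{i\le n}g(u_i)$. Then $E\Gamma\le C$, so $G$ is bounded in $\mathcal D$, $\|G-F\|\le C\sigma_n$ and $G\rightharpoonup0$. We construct a variable $Y$ such that
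$$E[\delta F\,Y\omega_n\alpha_n]=E[wG^2]+o(1),\qquad E[Y^2\omega_n\alpha_n]\le\frac{E[wG^2]}{2\gamma_*}+o(1).\tag{B.6}$$
The lemma then follows from $(\delta F)^2\ge4\gamma_*\,\delta F\,Y-4\gamma_*^2Y^2$.

We repeatedly use the following fact: a sequence with uniformly integrable squares, multiplied by a bounded sequence tending to zero in probability, tends to zero in $L^2$.

*Step 1: one dimension.* Work in $L^2(f)$. Let $e=g'/\sqrt K$, a unit vector, and $\Lambda=a-(a-b)\,e\otimes e$. By (2.5), $\langle y',\Lambda y'\rangle\ge2\gamma_*\operatorname{Var}y$. The Poincaré inequality shows that $\gamma_*>0$ and that $y\mapsto y'$ maps $H^1(f)$ onto $L^2(f)$. It also shows that
$$\langle\mathcal T\eta,y'\rangle=\langle\eta,y\rangle\quad\text{for all }y\in H^1(f)$$
defines a bounded operator $\mathcal T$ on centred functions $\eta$. Thus $\partial^*\mathcal T\eta=\eta$. Taking $y'=\Lambda^{-1}\mathcal T\eta$ and using Cauchy–Schwarz gives
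$$a^{-1}\|\mathcal T\eta\|^2+(b^{-1}-a^{-1})\langle e,\mathcal T\eta\rangle^2\le\|\eta\|^2/(2\gamma_*).\tag{B.7}$$
For compactly supported $W$, integration by parts gives $\|\partial^*W\|^2=\|W'\|^2+\langle g''W,W\rangle$. Apply this to $\theta(\cdot/j)\mathcal T\eta$ and let $j\to\infty$. Since $g'\mathcal T\eta=\eta+(\mathcal T\eta)'$, we obtain
$$\|(\mathcal T\eta)'\|+\|e\,\mathcal T\eta\|\le C\|\eta\|.\tag{B.8}$$

*Step 2: a vector field.* Let $\Delta_iG=E[G\mid\mathcal F_i]-E[G\mid\mathcal F_{i-1}]$. Let $E_i$ integrate over $u_i$, and let $\mathcal T_i$ act on $u_i$. For $i\le n$ set
$$W_i=\mathcal T_i\Delta_iG,\qquad\mu_i=E_i[e(u_i)W_i],\qquad\psi=n^{-1/2}\sum_i\mu_i.$$
Then $\nabla^*W:=\sum_i\partial_i^*W_i=G-EG$ and $\psi^2\le\sum_i\mu_i^2$.

Here $V=n^{-1/2}(e(u_i))_{i\le n}$, so $|V|\to1$ in probability. The variables $e(u_i)W_i-\mu_i$ are martingale differences, so (B.8) gives
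$$\|W\cdot V-\psi\|^2\le Cn^{-1}\sum_i\|\Delta_iG\|^2\to0.\tag{B.9}$$

We have $\partial_jW_i=\mathcal T_i\Delta_i\partial_jG$ for $j<i$ and $\partial_jW_i=0$ for $j>i$, while (B.8) controls $\partial_iW_i$. Hence $\sum_{i,j}\|\partial_jW_i\|^2\le C$. Also $(\partial_j\psi)^2\le\sum_{i>j}E_i(\partial_jW_i)^2$. Thus $|W|$, $\psi$ and $G$ are bounded in $\mathcal D$, and by Lemma B.2(iii) their squares are uniformly integrable.

We claim that
$$E[w\,W\cdot\nabla G]=E[wG^2]+o(1),\qquad E\big[w\{a^{-1}(|W|^2-\psi^2)+b^{-1}\psi^2\}\big]\le\frac{E[wG^2]}{2\gamma_*}+o(1).\tag{B.10}$$
By uniform integrability it suffices to prove this with $w$ replaced by $\bar w=E[w\mid\mathcal F_k]$, for fixed $k$. Lemma B.2(iii) and $G\rightharpoonup0$ give $E[G\mid\mathcal F_k]\to0$ in $L^2$. So the indices $i\le k$ contribute $o(1)$, and
$$\sum_{i>k}E[\bar w(\Delta_iG)^2]=E[\bar wG^2]+o(1).$$
For $i>k$, the definition of $\mathcal T$ gives $E[\bar wW_i\partial_iG]=E[\bar w(\Delta_iG)^2]$. This proves the first relation. The second follows from (B.7), applied in each variable $u_i$, and $\psi^2\le\sum\mu_i^2$.

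*Step 3: the variable $Y$.* Let $\beta_1(t)=1\wedge e^{-st-s^2/2}$, so that $\beta_1(t)\varphi(t)=\varphi(|t+s/2|+s/2)$. With Mills' ratio $\mathsf M(r)=\Phi(-r)/\varphi(r)$, put
$$\beta_2(t)=\frac1{\varphi(t)}\int_t^\infty(r+s/2)\beta_1(r)\varphi(r)\,dr=\beta_1(t)\Big\{1-\frac s2\,\mathsf M(|t+s/2|+s/2)\Big\}.$$
Both functions are positive, bounded and Lipschitz, and
$$t\beta_2-\beta_2'=(t+s/2)\beta_1,\qquad\int\beta_1\varphi=a,\qquad\int\beta_2\varphi=\int(t+s/2)^2\beta_1\varphi=b.\tag{B.11}$$
With $t=V\cdot Z$, Lemma A.2 gives $\alpha_n-\beta_1(t)\to0$ in probability.

Let $\chi=\theta(8(|V|-1))$. It is supported in $\Omega$, has bounded gradient and tends to $1$ in probability. Define
$$\xi_1=\chi(W-\psi V),\qquad\xi_2=\chi\psi V,\qquad Y=a^{-1}\xi_1\cdot Z+b^{-1}\chi\psi\,(t+s/2).$$
The variables $Y^2$ are uniformly integrable. By (B.9), $\xi_1\cdot V\to0$ in $L^2$ and $|\xi_1|^2-(|W|^2-\psi^2)\to0$ in $L^1$. Given $u$, the component of $Z$ orthogonal to $V$ is independent of $t$. Lemma B.1 and (B.11) therefore give
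$$E[Y^2\omega_n\alpha_n]=E[wY^2\beta_1(t)]+o(1)=E\big[w\{a^{-1}(|W|^2-\psi^2)+b^{-1}\psi^2\}\big]+o(1).$$
With (B.10), this is the second half of (B.6).

*Step 4: the cross term.* Let $Y_j=\xi_j\cdot Z\,\beta_j(t)-\xi_j\cdot V\beta_j'(t)$. By (B.11),
$$a^{-1}Y_1+b^{-1}Y_2-Y\alpha_n=Y\{\beta_1(t)-\alpha_n\}-a^{-1}\xi_1\cdot V\beta_1'(t)+b^{-1}\chi\psi(1-|V|^2)\beta_2'(t).$$
The $L^4$ norm in $Z$ of the right side vanishes outside $\Omega$ and tends to zero in $L^2(\tilde\pi)$. Also $E_Z\beta_1(t)\to a$ and $E_Z\beta_2(t)\to b$ in probability. For $\Psi\in\mathcal D_0$, (B.4) and (B.5) now yield
$$E[\Psi\,\delta F\,Y\alpha_n]=\sum_{j=1}^2E[\Psi\,\xi_j\cdot\nabla G_{\beta_j}]+o(1).\tag{B.12}$$

We next replace $G_{\beta_j}$ by $G$. Integration by parts, with a cutoff at infinity, bounds the error by
$$\|(G_{\beta_j}-G)\mathbf 1_\Omega\|\,\|\nabla^*(\Psi\xi_j)\|\le C\sigma_n\|\nabla^*(\Psi\xi_j)\|.$$
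We have
$$\nabla^*(\Psi\chi W)=\Psi\chi(G-EG)-W\cdot\nabla(\Psi\chi),\qquad\nabla^*(\Psi\chi\psi V)=\Psi\chi\psi\,\nabla^*V-V\cdot\nabla(\Psi\chi\psi).$$
Every term is bounded in $L^2$, except possibly the one containing $\nabla^*V$. For that term,
$$\sigma_n\nabla^*V=\frac{s_n}{Kn}\sum_{i\le n}\{g'(u_i)^2-g''(u_i)\}$$
is bounded on $\Omega$, and it tends to zero in probability because $\int g''f=\int g'^2f$. Hence the error is $o(1)$.

Since $\xi_1+\xi_2=\chi W$, the right side of (B.12) equals $E[\Psi\,W\cdot\nabla G]+o(1)$. Approximate $w$ in probability by uniformly bounded $\Psi\in\mathcal D_0$. Uniform integrability of $Y^2$ and $|W|^2$ extends the identity to $\Psi=w$, and Lemma B.1 replaces $w$ by $\omega_n$ on its left side. With (B.10), this is the first half of (B.6). □

PROOF OF THEOREM 1. For (i) and (ii) we may pass to subsequences, so assume $w_n\to w$ in $L^1$ and $s_n\to s\in[0,\infty]$. By Lemma A.2, or Lemma A.3 if $s=\infty$, $E[\alpha_n\mid u,Z_{i^*}]\to a(s)$ in probability. Lemma B.1 then gives, for bounded $\Theta$,
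$$E[\Theta(Z_{i^*})\omega_n\alpha_n]\to a(s)E\,\Theta(Z_{i^*}).$$
The choice $\Theta=1$ proves (i). Since $\omega_n\alpha_n\le w_n(u)$, truncation extends the limit to $\Theta(z)=z^2$. Now
$$\sigma_n^{-2}S_n=E\big[\{(v_{i^*}-u_{i^*})/h_{i^*}\}^2\omega_n\alpha_n\big].$$
The quantity in braces is $Z_{i^*}$ for RWM and $Z_{i^*}-h_{i^*}g'(u_{i^*})/2$ for SLA. This proves (ii).

For (iii), (A.1) and Hölder's inequality give $E[\omega_n\alpha_n]\le2E[w_n\alpha_n]\le C(E\alpha_n)^{1-1/p}$. The quantity in braces has bounded fourth moment under $\pi_n$, so $\sigma_n^{-2}S_n\le CE[\omega_n\alpha_n]^{1/2}$. Apply Lemma A.3. □

PROOF OF THEOREM 2. *Finite-dimensional distributions.* We follow Mosco's variational argument [11]. For bounded $G$, the function $F_n=(1+A_n)^{-1}G$ is bounded by $\sup|G|$ and minimizes $\mathcal E_n(F)+\|F-G\|^2_{L^2(\pi_n)}$. For uniformly bounded functions, the norms in $L^2(\pi_n)$ and $L^2(\pi)$ differ by $o(1)$.

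Comparison with $\Psi\in\mathcal D_0$ and Lemma B.3 show that the upper limit of these minima is at most
$$\min_F\big\{a\mathcal E(F)+\|F-G\|_{L^2(\pi)}^2\big\}.$$
By Lemma B.4, every weak limit point $F$ of $F_n$ attains this minimum, so $F=(1+aA)^{-1}G$. Both terms are lower semicontinuous, so $\|F_n-G\|_{L^2(\pi)}\to\|F-G\|_{L^2(\pi)}$. Hence $F_n\to F$ in $L^2(\pi)$.

The resolvents are contractions, so the same holds with $G$ replaced by uniformly bounded $G_n$ converging to $G$ in probability. By iteration it holds for polynomials in the resolvents. Uniform approximation of $r\mapsto e^{-t(1/r-1)}$ on $[0,1]$ then gives
$$e^{-tA_n}G_n\to e^{-taA}G\quad\text{in probability}.\tag{B.13}$$
Iterating (B.13) identifies the limiting finite-dimensional distributions of the chain run at the times of a Poisson process of rate $\sigma_n^{-2}$.

*Tightness.* Since $w_n\le C$, one increment of a fixed coordinate has fourth moment $O(\sigma_n^4)$. Lemma B.5 shows that $x_i^n(t)-x_i^n(t')$ has fourth moment at most $C_i|t-t'|^2$. Kolmogorov's criterion gives tightness in $C([0,T],\mathbb R^{\mathbb N})$. The rescaled Poisson clock converges to the identity, so $x^n$ has the finite-dimensional limits just found. This proves (i).

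Let $u^n$ be $x^n$ in standardized coordinates. Lemma B.5 with $p=2$ and $F=\theta_{i,M}$, together with (B.2), gives
$$\mathbb P\Big(\sup_{t\le T}|u_i^n(t)|>2Md_i\Big)\le C_Tc_i^2\tau(Md_i).\tag{B.14}$$
This holds for every admissible sequence, and it passes to the limit process. So the paths stay in $Q_{2M}$ with probability at least $1-C_T\varepsilon_M^2$. If $d_i=i^\epsilon$ with $r+\epsilon<\kappa-1/2$, the product topology and the $\mathcal H^r$ topology agree on $Q_{2M}$. This proves (ii).

*The equation.* Let $\mathcal L_i=\frac12c_i^2\{\partial_i^2-(g'(u_i)+\partial_i\phi)\partial_i\}$ and $\mathcal L=\sum_i\mathcal L_i$. Take $F=\chi_M\Psi$ with $\Psi\in\mathcal D_0$ and $M\ge2$. For all but finitely many $i$,
$$|\mathcal L_iF|\le C_Mc_i^2(1+|g'(u_i)|)\mathbf 1\{|u_i|>Md_i\},$$
so the series $\mathcal LF$ converges in $L^1(\pi)$.

Integration by parts in each coordinate gives $\mathcal E(F,G)=-\int G\,\mathcal LF\,d\pi$ for $G\in\mathcal D_0$. By bounded approximation this extends to all bounded $G$ of finite energy. Taking $G=e^{-tA}G_0$ with $G_0$ bounded gives
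$$e^{-tA}F-F=\int_0^te^{-rA}\mathcal LF\,dr.$$
Hence $F(X(t))-\int_0^t\mathcal LF(X(r))\,dr$ is a martingale. It is continuous: by (B.14) and Borel–Cantelli, only finitely many factors of $\chi_M$ differ from $1$ on $[0,T]$.

On $Q_M$ we have $F=\Psi$ and $\mathcal LF=\mathcal L\Psi$, and the exit times from $Q_M$ tend to infinity. Thus $X$ solves the local martingale problem for $(\mathcal L,\mathcal D_0)$. Applying this to truncations of $x_i$ and $x_ix_j$, and using Lévy's characterization, gives (2.3). □

PROOF OF PROPOSITION 1. Condition 1, the bound on $w_n$ and the admissibility of every $i^\epsilon$ are immediate. Take $d_i=i^\epsilon$ with $r+\epsilon<\kappa-1/2$. Each $Q_M$ is compact in $\mathcal H^r$, and by (2.4) the $\phi_n$ are uniformly bounded and uniformly Lipschitz on it.

By Arzelà–Ascoli, every subsequence has a further subsequence converging uniformly on every box. Bounded convergence gives Condition 2, and Condition 3 when $\phi_n$ converges. The limit is Lipschitz in $u_i$ on $Q_M$ with constant $C_Mi^r\lambda_i$, which is bounded in $i$. □

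PROOF OF THEOREM 3. Let $\gamma_n=\sigma_n^{-2}\operatorname{gap}(P_n)$, and let $\gamma_\infty$ be the asserted limit. The Poincaré inequalities for $\pi_n$ pass to $\pi$ on $\mathcal D_0$, so $\gamma>0$. Hence $\gamma_\infty>0$.

*Upper bound.* Testing with $\Psi\in\mathcal D_0$ and using Lemma B.3 gives $\limsup\gamma_n\le a\gamma$.

Now let $\lambda_i\equiv1$, and use the notation of Lemma B.7. Take a smooth $y$ with compactly supported derivative, mean $0$ and variance $1$ under $f$. Such functions suffice in (2.5). Put $F_n=n^{-1/2}\sum_{i\le n}y(u_i)$ and $\mu=\langle y',e\rangle=K^{-1/2}\int y''f$. Taylor's formula gives
$$\delta F_n=N_n+s\mu/2+o_{L^2}(1),\qquad N_n=n^{-1/2}\sum_{i\le n}y'(u_i)Z_i.$$
Given $u$, the pair $(N_n,t)$ is centred Gaussian. Its variances tend in probability to $\|y'\|^2$ and $1$, and its covariance to $\mu$. Since $N_n$ is bounded in $L^4$, Lemma B.1 and (B.11) give
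$$2\mathcal E_n(F_n)\to a(\|y'\|^2-\mu^2)+b\mu^2.$$
The $F_n$ are bounded in $L^4$, so approximating $w$ by $E[w\mid\mathcal F_k]$ shows that $\operatorname{Var}_{\pi_n}F_n\to1$. Hence $\limsup\gamma_n\le\gamma_*$.

*Lower bound.* Choose bounded functions $F_n$ on $\mathbb R^n$, of mean $0$ and variance $1$ under $\pi_n$, with $\mathcal E_n(F_n)\le\gamma_n+1/n$. Apply Lemma B.6(i) with $U=\sum g(u_i)+\phi_n^{(2)}$. Since $|\phi_n^{(1)}|\le L$, we have $\int\Gamma\,d\pi_n\le C$. So $F_n$ is within $O(\sigma_n)$, in $L^2(\pi_n)$, of a function $G_n$ with $\int|\nabla G_n|^2d\pi_n\le C$. Condition 4(iii) then gives
$$\lim_{N\to\infty}\limsup_n\int_{|F_n|>N}F_n^2\,d\pi_n=0.$$
Replace $F_n$ by $\chi_{M,n}\cdot\big((-N)\vee F_n\wedge N\big)$, choosing first $N$ and then $M$ large. By (B.3), the loss of variance and the gain in $\mathcal E_n$ are arbitrarily small. It therefore suffices to prove that
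$$\liminf\{\mathcal E_n(F_n)-\gamma_\infty\operatorname{Var}_\pi F_n\}\ge0\tag{B.15}$$
for uniformly bounded $F_n$ on $\mathbb R^n$ with $\sup_n\tilde{\mathcal E}_n(F_n)<\infty$.

Pass to a subsequence with $F_n\rightharpoonup F$. Then $F\in\mathcal D$ by Lemma B.3. Choose $\Psi_n\in\mathcal D_0$, depending on the first $n$ coordinates, with $\Psi_n\to F$ in $\mathcal D$, and put $F_n^\circ=F_n-\Psi_n\rightharpoonup0$. By Lemma B.3 and a diagonal choice of $\Psi_n$, we may arrange that $\tilde{\mathcal E}_n(F_n^\circ)$ is bounded and
$$\mathcal E_n(F_n)=a\mathcal E(F)+\mathcal E_n(F_n^\circ)+o(1),\qquad\operatorname{Var}_\pi F_n=\operatorname{Var}_\pi F+E[w(F_n^\circ)^2]+o(1).$$
By definition, $a\mathcal E(F)\ge\gamma_\infty\operatorname{Var}_\pi F$.

If $\kappa>0$, Lemma B.6(i) with $U=\sum g(u_i)$ and Lemma B.2(iii) show that $\{F_n\}$ is relatively compact in $L^2(\tilde\pi)$. Then $F_n^\circ\to0$ in $L^2$, and (B.15) follows. If $\lambda_i\equiv1$, (B.15) follows from Lemma B.7 applied to $F_n^\circ$. This proves (i) and (ii).

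*Asymptotic variance.* For the functions in (iii), the spectral theorem gives
$$\sigma_n^2\operatorname{avar}(F_n,P_n)=2\int_0^\infty\operatorname{Cov}_{\pi_n}(F_n,e^{-tA_n}F_n)\,dt-\sigma_n^2\operatorname{Var}_{\pi_n}F_n.$$
By (B.13), truncation of $F$ and $w_n\le C$, the integrand tends to $\operatorname{Cov}_\pi(F,e^{-taA}F)$. By (i) and (ii) it is at most $Ce^{-ct}$. Dominated convergence proves (iii). □

PROOF OF COROLLARY 1. Test the gap with a fixed nonconstant $\Psi(u_1)\in\mathcal D_0$. By Cauchy–Schwarz and Lemma A.3, for any step-size,
$$\operatorname{gap}(P_n)\le C(\sigma_n^2\wedge1)e^{-c(s_n^2\wedge n)}.$$
This is $o(n^{-2\kappa-1})$ if $s_n\to0$ or $s_n\to\infty$. By Theorem 3, the limit points of $s_n$ along $\sigma_n^*$ therefore maximize $s^2\gamma_\infty$. For $\kappa>0$ this is a multiple of $s^2a(s)$, which proves (i).

In case (ii), $s=l$ and $\gamma=1/2$. If $y$ has coefficients $y_k$ in the orthonormal Hermite basis, the numerator in (2.5) is $a\sum_kky_k^2-2(a-b)y_2^2$. Hence $\gamma_*=\min(a/2,b)$.

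The function $b$ is log-concave by Prékopa's theorem, so $l^2b(l)$ has a unique maximizer. Differentiation gives $(l^2b)'=2l(2b-a)$, so $b=a/2$ at that point. It is therefore also the unique maximizer of $l^2\min(a/2,b)$. Solving $2b(l)=a(l)$ gives $l=1.85$, $a=0.355$ and $l^2b=0.608$. At $l=2.38$ one has $b<a/2$ and $l^2b=0.554$. □
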